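\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}

\title{Locally plane graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A straight-line drawing of a graph is $k$-locally plane if no path with at most $k$ edges crosses itself. For every fixed $k\geq 3$, we construct $k$-locally plane graphs on $n$ vertices with independence number $n/(\log^{(\lfloor k/2\rfloor)} n)^{\Omega(1)}$, so their chromatic number is unbounded. We also prove that $4$-locally plane graphs are $O(\log\log n)$-colorable. Hence the largest chromatic number is $(\log n)^{\Theta(1)}$ for $k=3$, and $(\log\log n)^{\Theta(1)}$ for $k=4$ and $k=5$.
\end{abstract}

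\section{Introduction}

A \emph{geometric graph} is a graph whose vertices are points of the plane in general position, and whose edges are drawn as segments. It is \emph{$k$-locally plane} if no path of length at most $k$ contains two crossing edges. If no two edges cross at all, then four colors suffice to color the vertices, and it is natural to ask how much of this survives when crossings are forbidden only locally. In two related settings the chromatic number does stay bounded. Thomassen \cite{Thomassen} proved that a graph embedded in a fixed surface is $5$-colorable, provided all its non-contractible cycles are long enough. Boutin \cite{Boutin} proved that a $3$-locally plane graph with vertices in convex position has a vertex of degree at most two, so these graphs are $3$-colorable.

The study of general locally plane graphs began with Pach, Pinchasi, Tardos and T\'oth \cite{PPTT}, who showed that the maximum number of edges of a $3$-locally plane graph on $n$ vertices is $\Theta(n\log n)$. For $5$-locally plane graphs, they improved the upper bound to $O(n\log n/\log\log n)$. Tardos \cite{Tardos} then constructed, for every $k\geq 3$, $k$-locally plane graphs with $\Omega(n\log^{(\lfloor k/2\rfloor)}n)$ edges. Here $\log^{(t)}$ is the $t$ times iterated binary logarithm.

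Let $\chi_k(n)$ be the largest chromatic number of an $n$-vertex $k$-locally plane graph. The upper bound on the number of edges gives $\chi_k(n)=O(\log n)$ for $k\geq 3$. The constructions of \cite{PPTT,Tardos} give no lower bound, as they are bipartite. Nor can one use the classical random graphs of large girth and chromatic number \cite{Erdos}: although they look like trees locally, they have too many edges to admit a $3$-locally plane drawing. This leaves the question whether $\chi_k(n)$ is bounded for some $k$. We recall this question being attributed to Tardos, but cannot point to a printed source. To our knowledge, it was open for every $k\geq 3$.

We show that the answer is negative. In fact, the independence number $\alpha(G)$ can be $o(n)$, and the chromatic number $\chi(G)\geq n/\alpha(G)$ can be as large as a power of the average degree in the construction of Tardos.

\begin{theorem}\label{thm:lower}
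For every $k\geq 3$ and every sufficiently large $n$, there is an $n$-vertex $k$-locally plane graph $G$ of girth greater than $k$ such that
$$\alpha(G)\leq \frac{n}{(\log^{(\lfloor k/2\rfloor)}n)^{c}}\quad\text{and}\quad \chi(G)\geq (\log^{(\lfloor k/2\rfloor)}n)^{c},$$
where $c>0$ depends only on $k$.
\end{theorem}

For $k=3$, this matches the upper bound $O(\log n)$ apart from the exponent. Our second result shows that forbidding self-crossing paths with one more edge makes the chromatic number exponentially smaller.

\begin{theorem}\label{thm:upper}
Every $4$-locally plane graph on $n$ vertices has chromatic number $O(\log\log n)$.
\end{theorem}

Together, the two theorems and \cite{PPTT} give
$$\chi_3(n)=(\log n)^{\Theta(1)},\qquad \chi_4(n)=(\log\log n)^{\Theta(1)},\qquad \chi_5(n)=(\log\log n)^{\Theta(1)}.$$
We do not determine the exponents. For $k\geq 6$, we do not prove that the number of logarithms in Theorem~\ref{thm:lower} is optimal.

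Our construction draws on earlier work in two places. We bound the independence number by putting independent random gadgets on every level of a hierarchy of digits, and then taking a single union bound over all vertex sets. This technique was used by Tomon \cite{TomonDel} for Hasse diagrams of permutations; graphs whose vertices carry strings of digits also appear in his constructions of box intersection graphs \cite{TomonGeo}. Our gadgets are random matchings, as in random lifts of graphs \cite{AL}. On the geometric side, drawings defined by lexicographic orders come from \cite{PPTT,Tardos}. Tardos \cite{Tardos} also introduced a recursion that gains two in the path length at the price of one logarithm. His recursion thins out a bipartite graph, while ours passes to larger and larger lifts of a complete graph.

\section{Locally plane graphs with small independence number}

In this section, we prove Theorem~\ref{thm:lower}. It is enough to treat odd $k$, because for even $k$ we may replace $k$ by $k+1$ without changing $\lfloor k/2\rfloor$. So we fix $k=2t+1\geq 3$ and a large integer $D$. We construct a $k$-locally plane graph $G$ of girth greater than $k$ on $n_0$ vertices, where
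\begin{equation}\label{eq:goal}
\log^{(t)}n_0\leq CD^4\quad\text{and}\quad \alpha(G)\leq 9kD^{-1/(2k)}n_0,
\end{equation}
and $C$ depends only on $k$. This implies the theorem. Indeed, given $n$, take the largest $D$ with $CD^4\leq \log^{(t)}n$, so that $n_0\leq n$. Draw $\lceil n/n_0\rceil$ copies of $G$ far from each other and keep any $n$ of the vertices. The resulting graph has independence number at most $18kD^{-1/(2k)}n=O_k(n(\log^{(t)}n)^{-1/(8k)})$.

The plan is the following. We first describe a lifting operation that appends a string of digits to every vertex, and show that a random lift keeps the independence ratio small. Reading the digits as a number gives a new ordering of the vertices. We show that if the old ordering obeys a certain rule on walks of length $j$, then the new one obeys it on walks of length $j+2$. Starting from $K_D$, we obtain two orderings that obey the rule up to lengths $k-1$ and $k$. One last lift turns these into the lengths and the slopes of the edges of a drawing.

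We write $[N]=\{1,\dots,N\}$. A \emph{walk} $v_0v_1\dots v_r$ always means a non-backtracking walk, that is, $v_{i-1}\neq v_{i+1}$ for $0<i<r$.

\medskip

\noindent
\textbf{Lifts.} A \emph{scheme} on a graph $H$ consists of the following data:
\begin{itemize}
\item a direction and a \emph{level} $\ell(e)\in [L]$ for every edge $e$, where adjacent edges have different levels;
\item a finite set $Z$ of \emph{digits};
\item for every edge $e$, a set $Z_e\subset Z$ with $|Z_e|\geq |Z|/4$, and an injection $\varphi_e:Z_e\to Z$.
\end{itemize}
For $0\leq i\leq L$, an \emph{$i$-block} is a subset of $Z^L$ obtained by prescribing the coordinates $i+1,\dots,L$. Any two blocks are nested or disjoint. If $i\geq 1$, an $i$-block $B$ splits into the $(i-1)$-blocks $B_z=\{x\in B:x_i=z\}$ for $z\in Z$.

A \emph{lift} of $H$ along the scheme is a graph on $V(H)\times Z^L$ formed as follows. For every edge $e$ directed from $v$ to $u$, every $\ell(e)$-block $B$ and every $z\in Z_e$, we add a perfect matching between $\{v\}\times B_z$ and $\{u\}\times B_{\varphi_e(z)}$. The edges of this matching \emph{lie over} $e$, and they inherit its direction and level. Each vertex is incident to at most one edge over $e$, so walks in the lift project to walks in $H$.

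An edge of level $i$ leaves the digits after position $i$ unchanged. This gives the following property.
\begin{itemize}
\item[(L)] Suppose that a walk from $(v,x)$ to $(u,y)$ has a unique edge of maximum level $i$, and that this edge lies over $e$ and is traversed forwards. Then $y_i=\varphi_e(x_i)$, and $y_j=x_j$ for all $j>i$.
\end{itemize}

Let $e_H(S)$ be the number of edges of $H$ inside $S$. For $K>0$, say that $H$ is \emph{$(\eps,K)$-rich} if
$$e_H(S)\geq K(|S|-\eps|V(H)|)\quad\text{for every }S\subset V(H).$$
Such a graph satisfies $\alpha(H)\leq \eps|V(H)|$. The point of the next lemma is that the loss in the parameters depends neither on $L$ nor on $Z$.

\begin{lemma}\label{lem:lift}
Let $H$ be $(\eps,K)$-rich, and let $\delta>0$ satisfy $\delta^3K\geq 12$. Then along every scheme, $H$ has a lift that is $(\eps+3\delta,\delta^2K/8)$-rich.
\end{lemma}

\begin{proof}
Choose all matchings independently and uniformly at random. Let $G$ be the resulting lift, and let $n=|V(H)||Z|^L$. Fix $S\subset V(G)$ and put $Y=e_G(S)$. We first bound $\mathbb{E}Y$ from below.

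For $v\in V(H)$ and a block $B$, let $d_v(B)$ be the density of $S$ in $\{v\}\times B$. If $B$ is an $i$-block with $i\geq 1$, set
$$q_v(B)=\frac{1}{|Z|}\sum_{z\in Z}(d_v(B_z)-d_v(B))^2=\frac{1}{|Z|}\sum_{z\in Z}d_v(B_z)^2-d_v(B)^2.$$
The second expression telescopes over the levels, so for every $v$ we have
\begin{equation}\label{eq:variance}
\sum_{i=1}^{L}\ \sum_{i\text{-blocks }B}|B|\,q_v(B)\leq |Z|^L.
\end{equation}

For $x\in Z^L$, let $W(x)$ be the set of vertices $v$ such that $d_v(B)\geq 2\delta$ for all blocks $B$ containing $x$. For a fixed $v$, the maximal blocks with $d_v(B)<2\delta$ are disjoint. Hence at most $2\delta n$ elements $(v,x)\in S$ have $v\notin W(x)$, and $\sum_x|W(x)|\geq |S|-2\delta n$. As $H$ is rich,
\begin{equation}\label{eq:W}
\sum_{x\in Z^L}e_H(W(x))\geq K(|S|-(\eps+2\delta)n).
\end{equation}

Let $e$ be directed from $v$ to $u$, and let $B$ be an $\ell(e)$-block. Call the pair $(e,B)$ \emph{dense} if $d_v(B),d_u(B)\geq 2\delta$. In this case, Chebyshev's inequality shows that at most $|Z|q_v(B)/\delta^2$ digits $z$ have $d_v(B_z)<\delta$, and similarly for $u$. So the expected number of edges inside $S$ in the matchings belonging to $(e,B)$ is
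$$\frac{|B|}{|Z|}\sum_{z\in Z_e}d_v(B_z)\,d_u(B_{\varphi_e(z)})\geq |B|\left(\frac{\delta^2}{4}-q_v(B)-q_u(B)\right).$$
We sum this over all dense pairs. If $W(x)$ contains both ends of $e$, then $e$ forms a dense pair with the $\ell(e)$-block containing $x$. Therefore the sum of $|B|$ over the dense pairs is at least the left-hand side of \eqref{eq:W}. The edges at a vertex have distinct levels, so by \eqref{eq:variance} the terms involving $q$ add up to at most $n$. Thus
$$\mathbb{E}Y\geq \frac{\delta^2K}{4}(|S|-(\eps+2\delta)n)-n.$$

The variable $Y$ is a sum of independent hypergeometric variables, one for each matching. By Hoeffding \cite[Theorem 4]{Hoeffding}, a continuous convex function of a hypergeometric variable has expectation at most that of the same function of the corresponding binomial variable. Hence $\mathbb{E}e^{-Y}\leq e^{-(1-1/e)\mathbb{E}Y}\leq e^{-\mathbb{E}Y/2}$, and Markov's inequality gives
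$$\mathbb{P}(Y\leq \mathbb{E}Y/2-n)\leq e^{-n}.$$
There are only $2^n<e^n$ sets $S$. So some outcome satisfies, for all $S$ simultaneously,
$$e_G(S)\geq \frac{\delta^2K}{8}(|S|-(\eps+2\delta)n)-\frac{3n}{2}\geq \frac{\delta^2K}{8}(|S|-(\eps+3\delta)n),$$
where the last step uses $\delta^3K\geq 12$.
\end{proof}

\medskip

\noindent
\textbf{Faithful labelings.} A \emph{labeling} of a graph is a map from its vertices to the positive integers that is injective on every closed neighborhood. From now on, each graph comes with a distinguished labeling $c$ with values in $[D]$. We call $c(v)$ the \emph{tag} of $v$.

A labeling $f$ has \emph{sign} $+$ if it orders the two ends of every edge in the same way as $c$, and sign $-$ if it always orders them in the opposite way. Given $f$, a neighbor $u$ of $v$ is \emph{above} $v$ if $f(u)>f(v)$, and \emph{below} $v$ otherwise. Let $a$ and $b$ be distinct neighbors of $v$. We say that $v$ \emph{prefers} $b$ to $a$ if
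\begin{itemize}
\item $b$ is below $v$ and $a$ is above $v$, or
\item $a$ and $b$ are both above or both below $v$, and $c(b)>c(a)$.
\end{itemize}
Exactly one of $a$ and $b$ is preferred to the other, and labelings of the same sign have the same preferences.

A walk $v_0\dots v_r$ with $r\geq 2$ is a \emph{valley} if $f(v_i)<\min\{f(v_0),f(v_r)\}$ for all $0<i<r$. A \emph{summit} of the valley is an inner vertex $v_s$ whose label is maximal among the inner vertices. We call $f$ \emph{$j$-faithful} if it has a sign and obeys the following rule.
\begin{itemize}
\item[(F)] In every valley $v_0\dots v_r$ with $r\leq j$ and $f(v_0)\leq f(v_r)$, every summit $v_s$ prefers $v_{s+1}$ to $v_{s-1}$.
\end{itemize}
Applying (F) in both directions, we see that the two ends of such a valley have different labels, and that the larger one lies on the side preferred by the summit.

We always pull back tags and labelings from a graph to its lifts. Since walks project to walks, this preserves signs and faithfulness.

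\begin{lemma}\label{lem:unique}
Let $f$ and $g$ be $j$-faithful labelings of the same sign. On every walk of length at most $j$, the maximum of $f$ is attained at a unique position, and the maximum of $g$ is attained at the same position.
\end{lemma}

\begin{proof}
If the maximum of $f$ were attained twice, then two consecutive occurrences would bound a valley whose ends have equal labels. This proves uniqueness.

We prove the second claim by induction on the length $r$ of the walk $v_0\dots v_r$. It is clear for $r\leq 1$, so let $r\geq 2$. By induction, $f$ and $g$ have their maxima at the same position $i$ on $v_0\dots v_{r-1}$, and at the same position $i'$ on $v_1\dots v_r$. If $i\neq 0$, both maxima on the whole walk are at $i'$. If $i'\neq r$, both are at $i$. Otherwise, the walk is a valley for both labelings, and by induction it has the same summit for both. By (F), the same end is the larger one.
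\end{proof}

Let $f$ be a labeling with values in $[N]$. Direct every edge from its upper end to its lower end. For an edge $e$ directed from $v$ to $u$, define its \emph{rank} as
$$r_f(e)=D(f(v)-1)+c(u)\in [DN].$$
Adjacent edges have different ranks. Suppose that $f$ has a unique maximum on a walk of positive length, at $v_i$. Then the walk has a unique edge of maximum rank, which we call its \emph{top edge}. This edge joins $v_i$ to its neighbor on the walk, or, if there are two such neighbors, to the one with the larger tag.

The \emph{ordering scheme} of $f$ uses these directions, and
$$\ell=r_f,\qquad L=DN,\qquad Z=\{0,1\},\qquad Z_e=\{0\},\qquad \varphi_e(0)=1.$$
On any lift along this scheme, define $f^*(v,x)=1+\sum_{i=1}^{L}2^{i-1}x_i\in [2^{DN}]$.

\begin{lemma}\label{lem:step}
If $j\geq 1$ and $f$ is $j$-faithful, then $f^*$ is a $(j+2)$-faithful labeling of the opposite sign.
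\end{lemma}

\begin{proof}
Property (L) gives the following rule for walks in the lift.
\begin{itemize}
\item[($*$)] If $f$ has a unique maximum on a walk of positive length, then the two ends of the walk have different values of $f^*$, and the top edge points towards the end with the larger value.
\end{itemize}
Applied to walks of length one and two, this shows that $f^*$ is a labeling whose sign is opposite to that of $f$. Below, top edges are always taken with respect to $f$.

Let $W=v_0\dots v_r$ be a valley for $f^*$ with $r\leq j+2$. As the signs are opposite, $f(v_0)<f(v_1)$ and $f(v_r)<f(v_{r-1})$. The inner walk $v_1\dots v_{r-1}$ has length at most $j$. So by Lemma~\ref{lem:unique}, $f$ has a unique maximum on every subwalk of $W$. In particular, the values of $f^*$ on $W$ are distinct. Assume that $f^*(v_0)<f^*(v_r)$, and let $v_s$ be the summit for $f^*$. We have to show that, with respect to $f^*$, the vertex $v_s$ prefers $v_{s+1}$ to $v_{s-1}$.

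If $r=2$, then ($*$) gives $c(v_2)>c(v_0)$, as required. So let $r\geq 3$. The maximum of $f$ on $W$ is not at $v_1$. Otherwise $W$ and $v_0v_1v_2$ would have the same top edge, giving $f^*(v_0)<f^*(v_2)$, although $W$ is a valley. Hence there is a least index $m\geq 2$ with $f(v_m)\geq f(v_1)$, and $m\leq r-1$. By the uniqueness of maxima, $f(v_m)>f(v_1)$.

For $m\leq b\leq r-1$, the walks $v_0\dots v_b$ and $v_1\dots v_b$ have the same top edge. As $f^*(v_0)>f^*(v_b)$, we get $f^*(v_1)>f^*(v_b)$. Therefore $s<m$.

If $m=2$, then $s=1$. With respect to $f^*$, the vertex $v_0$ is above $v_1$ and $v_2$ is below $v_1$, so we are done. Assume $m\geq 3$. We claim the following.
\begin{itemize}
\item[($**$)] If $1<p<m$ and the maximum of $f$ on $v_p\dots v_{m-1}$ is at $v_p$, then $v_p$ prefers $v_{p+1}$ to $v_{p-1}$ with respect to $f$.
\end{itemize}
To see this, let $a<p$ be the largest index with $f(v_a)\geq f(v_p)$. Then $a\geq 1$, and the uniqueness of maxima gives $f(v_p)<f(v_a)\leq f(v_1)<f(v_m)$. So $v_a\dots v_m$ is a valley for $f$ with summit $v_p$, and its length is at most $r-2\leq j$. Now ($**$) follows from (F).

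Apply ($**$) with $p=m-1$. With respect to $f$, the vertex $v_m$ is above $v_{m-1}$, and yet it is preferred. So $v_{m-2}$ is also above $v_{m-1}$, and $c(v_m)>c(v_{m-2})$. Hence $v_{m-1}$ prefers $v_m$ to $v_{m-2}$ with respect to $f^*$ as well.

It remains to check that $s=m-1$. Let $1\leq a<m-1$, and let the maximum of $f$ on $v_a\dots v_{m-1}$ be at $v_p$. We have $p\neq m-1$, since $f(v_{m-2})>f(v_{m-1})$. If $p=a$, the top edge of this walk is $v_pv_{p+1}$. If $p>a$, then $v_{p-1}$ and $v_{p+1}$ are both below $v_p$, so ($**$) gives $c(v_{p+1})>c(v_{p-1})$, and the top edge is again $v_pv_{p+1}$. In both cases, ($*$) yields $f^*(v_a)<f^*(v_{m-1})$.
\end{proof}

\medskip

\noindent
\textbf{The drawing.} Let $H$ have a $(k-1)$-faithful labeling $\lambda$ with values in $[N]$, and a $k$-faithful labeling $\sigma$ of the same sign with values in $[N']$. As before, direct the edges from their upper to their lower ends. Put $R=DN'$ and $s(e)=r_\sigma(e)\in [R]$. The \emph{drawing scheme} is given by $\ell=r_\lambda$, $L=DN$, and
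$$Z=\{0,1\}\times\{0,\dots,2R-1\},\qquad Z_e=\{0\}\times\{0,\dots,R-1\},\qquad \varphi_e(z)=z+(1,s(e)).$$
A lift along this scheme has $(4R)^L|V(H)|$ vertices. Only $\lambda$ enters the exponent here, which is why we use two labelings.

\begin{lemma}\label{lem:draw}
Every lift $G$ along the drawing scheme has a $k$-locally plane drawing.
\end{lemma}

\begin{proof}
Place the vertex $(v,x)$ at the point $p(v,x)=\sum_{i=1}^{L}M^ix_i\in\mathbb{R}^2$. We keep $G$ fixed, and all asymptotic notation refers to $M\to\infty$. We show that for large $M$, the first and last edges of any path of length between $3$ and $k$ are disjoint closed segments. This property survives small perturbations, so we can then move the vertices into general position and obtain the desired drawing.

By (L), if a walk from $a$ to $b$ has a unique edge $g$ of maximum level, and $g$ is traversed forwards, then
\begin{equation}\label{eq:offset}
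p(b)-p(a)=M^{\ell(g)}\big(1+o(1),\,s(g)+o(1)\big).
\end{equation}
In particular, every edge $e$ is directed from left to right, and it has length $\Theta(M^{\ell(e)})$ and slope $s(e)+o(1)$.

Let $yu\dots wy'$ be a path of length between $3$ and $k$, with end edges $e=yu$ and $e'=wy'$. By Lemma~\ref{lem:unique}, on each of the three subpaths $u\dots w$, $y\dots w$ and $u\dots y'$, the labelings $\lambda$ and $\sigma$ have the same unique maximum, and hence the same top edge. Let $g$ be the top edge of $u\dots w$, and let $v$ be its upper end. Reversing the path if necessary, we assume that $g$ is traversed forwards. Then $v\neq w$, and \eqref{eq:offset} holds with $a=u$ and $b=w$.

Call $e$ \emph{long} if it is the top edge of $y\dots w$, and \emph{short} otherwise. Define the same for $e'$ using $u\dots y'$. A short edge has level less than $\ell(g)$, so its length is $o(M^{\ell(g)})$. A long edge has slope at least $s(g)+1-o(1)$.

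If both edges are short, they are disjoint by \eqref{eq:offset}. If $e$ is long and $e'$ is short, then $p(w)$ is at distance $\Omega(M^{\ell(g)})$ from the line of $e$, so $e'$ does not meet this line. The case when $e'$ is long and $e$ is short is the same.

Now let both edges be long. The maximum on $u\dots y'$ is the upper end of $e'$. It is not $w$, because $\lambda(w)<\lambda(v)$, so it is $y'$. Hence $e'$ leaves $p(w)$ to the left. There are two cases.

Suppose first that $u$ is the upper end of $e$, so $e$ leaves $p(u)$ to the right. Both $e$ and $e'$ have larger slope than the line through $p(u)$ and $p(w)$. Apart from these two points, $e$ lies above this line and $e'$ lies below it, so they are disjoint.

Suppose next that $y$ is the upper end of $e$, so $e$ leaves $p(u)$ to the left. Then the whole path is a valley for $\sigma$ with summit $v$. One neighbor of $v$ on the path is the lower end of $g$. The other one is either $y$, which is above $v$, or a vertex below $v$ with a smaller tag. So $v$ prefers the side of $y'$. As $\sigma$ is $k$-faithful, we get $\sigma(y)<\sigma(y')$, and thus $s(e)<s(e')$. The point $p(u)$ is above the line of $e'$, since $s(g)<s(e')$. The edge $e$ runs to the left from $p(u)$ with a smaller slope than this line, so it stays above it.
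\end{proof}

We now put the pieces together. Let $G_2$ be the complete graph on $[D]$, with $c(v)=v$. The labeling $f_1=D+1-c$ has sign $-$ and is trivially $1$-faithful. The labeling $f_2=c$ has sign $+$ and is $2$-faithful. For $j=3,\dots,k$, let $G_j$ be a lift of $G_{j-1}$ along the ordering scheme of $f_{j-2}$, and set $f_j=f_{j-2}^*$. By Lemma~\ref{lem:step}, $f_j$ is $j$-faithful, and $f_{2i}$ and $f_{2i+1}$ have the same sign for $1\leq i\leq t$. Finally, let $G$ be a lift of $G_k$ along the drawing scheme of $\lambda=f_{k-1}$ and $\sigma=f_k$.

By Lemma~\ref{lem:draw}, $G$ has a $k$-locally plane drawing. Its girth is greater than $k$. Indeed, going around a cycle of length at most $k$ from a vertex where $\sigma$ is largest would give a walk that contradicts Lemma~\ref{lem:unique}.

We choose each of the $k-1$ lifts by Lemma~\ref{lem:lift}, with $\delta=3D^{-1/(2k)}$. As $D$ is large, we have $\delta\leq 1\leq \delta D$. The complete graph is $(\delta,\delta D/2)$-rich, because $\binom{m}{2}\geq \frac{\delta D}{2}(m-\delta D)$ for all integers $m\geq 0$. After $i$ lifts, the graph is $((3i+1)\delta,K_i)$-rich, where $K_i=(\delta^2/8)^i\delta D/2$. The lemma applies at every step, since for $i\leq k-2$,
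$$\delta^3K_i\geq \delta^3K_{k-2}=\frac{9^k}{2\cdot 8^{k-2}}\geq 12.$$
Writing $n_0=|V(G)|$, we conclude that $\alpha(G)\leq 3k\delta n_0=9kD^{-1/(2k)}n_0$.

It remains to bound $n_0$. The labeling $f_j$ takes values in $[N_j]$, where $N_1=N_2=D$ and $N_j=2^{DN_{j-2}}$. Put $\kappa_i=DN_{2i-1}=DN_{2i}$, so that $\kappa_1=D^2$ and $\kappa_{i+1}\leq 4^{\kappa_i}$. Since $N_k=2^{\kappa_t}$, we have
$$n_0=D\cdot N_3\cdots N_k\cdot (4DN_k)^{\kappa_t},\qquad\text{and so}\qquad \log n_0=O_k(\kappa_t^2).$$
By induction, $\log^{(i)}n_0=O_k(\kappa_{t+1-i}^2)$ for $1\leq i\leq t$. The case $i=t$ gives $\log^{(t)}n_0=O_k(D^4)$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:lower}.

\section{Coloring 4-locally plane graphs}

In this section, we prove Theorem~\ref{thm:upper}. Let $G$ be a $4$-locally plane graph on $n$ vertices. Rotate it so that the vertices have distinct $x$-coordinates, and name them $1,\dots,n$ from left to right. An edge $uv$ with $u<v$ is a \emph{right edge} of $u$ and a \emph{left edge} of $v$, and its \emph{span} is $v-u$. The words above and below now have their geometric meaning. Let $a(v)$ and $b(v)$ be the largest spans of a left edge and of a right edge of $v$, respectively, or $0$ if there is no such edge. We will color each vertex according to the order of magnitude of $\log(a(v)/b(v))$.

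\medskip

\noindent
\textbf{Types of edges.} Let $w<u<v<z$, and suppose that $wv$, $uv$ and $uz$ are edges. Then $w$ and $z$ lie on opposite sides of the line $uv$. Otherwise, the edges $wv$ and $uz$ of the path $wvuz$ would cross in the vertical strip between $u$ and $v$.

Call an edge $uv$ with $u<v$ \emph{extreme} if it has the largest span among the right edges of $u$, or among the left edges of $v$. If $uv$ is not extreme, then all neighbors $z>v$ of $u$ lie on one side of the line $uv$, and all neighbors $w<u$ of $v$ lie on the other side. We say that $uv$ has \emph{type 1} if the former lie below the line, and \emph{type 2} if they lie above it. Reflection in a horizontal line swaps the types. Rotation by $180^\circ$ preserves the types, and it swaps left with right and $a$ with $b$.

\begin{lemma}\label{lem:trap}
If $u<v<z$ and the edges $uv$ and $uz$ have the same type, then $v+b(v)\leq z$. If $w<u<v$ and the edges $uv$ and $wv$ have the same type, then $u-a(u)\geq w$.
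\end{lemma}

\begin{proof}
By the two symmetries, it suffices to prove the first statement for type 1. As $uv$ has type 1, the point $v$ is above the segment $uz$. As $uz$ has type 1, there is an edge $yz$ with $y<u$ that passes above $u$. The path $yzuv$ does not cross itself, so $yz$ also passes above $v$. Thus $v$ lies between the segments $uz$ and $yz$, which meet at $z$. An edge $vz'$ with $z'>z$ would cross one of these two segments, and $yzuvz'$ would be a self-crossing path of length four.
\end{proof}

Call a non-extreme edge $uv$ with $u<v$ \emph{regular} if $u$ has a right edge of the same type and larger span, and $v$ has a left edge of the same type and larger span. Every other edge can be charged to one of its ends so that no vertex is charged more than six times: twice for extreme edges, and twice for each type. By Lemma~\ref{lem:trap}, a regular edge $uv$ satisfies $v+b(v)\leq u+b(u)$ and $u-a(u)\geq v-a(v)$. In particular,
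\begin{equation}\label{eq:nested}
b(v)<b(u)\quad\text{and}\quad a(u)<a(v).
\end{equation}
Now let $u_2<u_1<v$, and let $u_1v$ and $u_2v$ be regular edges of the same type. Lemma~\ref{lem:trap} gives $a(u_1)\leq u_1-u_2$. We also have $b(u_2)\geq v-u_2$ and $u_2-a(u_2)\geq v-a(v)$. Therefore
\begin{equation}\label{eq:disjoint}
a(u_1)<b(u_2)\quad\text{and}\quad a(u_1)+a(u_2)<a(v).
\end{equation}

The vertices with $a(v)=0$ form an independent set, and so do those with $b(v)=0$. By rotational symmetry, it is then enough to color the vertices with $a(v)\geq b(v)\geq 1$. For these, let $h(v)=\log(a(v)/b(v))\in [0,\log n]$, and split them into the $O(\log\log n)$ sets
$$V_0=\{v:h(v)\leq 1\}\quad\text{and}\quad V_i=\{v:2^{i-1}<h(v)\leq 2^i\}\quad\text{for }i\geq 1.$$

We claim that in $G[V_i]$, no vertex $v$ has two regular left edges of the same type. Suppose that $u_1v$ and $u_2v$ are such edges, with $u_2<u_1$. If $i\geq 1$, then \eqref{eq:nested} and \eqref{eq:disjoint} give
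$$b(v)<b(u_1)\leq a(u_1)<b(u_2)\leq a(u_2)<a(v),$$
so $h(v)>h(u_1)+h(u_2)>2^i$. If $i=0$, they give
$$a(v)>a(u_1)+a(u_2)\geq b(u_1)+b(u_2)>2b(v),$$
so $h(v)>1$. Both conclusions contradict $v\in V_i$.

Hence every subgraph of $G[V_i]$ on $m$ vertices has at most $2m$ regular edges and at most $6m$ other edges, so it has a vertex of degree at most $16$. Thus $G[V_i]$ is $17$-colorable. Using different colors for different sets $V_i$, we get $\chi(G)=O(\log\log n)$, which proves Theorem~\ref{thm:upper}.

\section*{AI declaration}
The proofs and the text of this paper were produced by an AI model.

\begin{thebibliography}{9}

\bibitem{AL}
A. Amit and N. Linial,
Random graph coverings I: General theory and graph connectivity,
\emph{Combinatorica} 22 (2002), 1--18.

\bibitem{Boutin}
D. L. Boutin,
Convex geometric graphs with no short self-intersecting paths,
\emph{Congr. Numer.} 160 (2003), 205--214.

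\bibitem{Erdos}
P. Erd\H{o}s,
Graph theory and probability,
\emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Hoeffding}
W. Hoeffding,
Probability inequalities for sums of bounded random variables,
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{PPTT}
J. Pach, R. Pinchasi, G. Tardos and G. T\'oth,
Geometric graphs with no self-intersecting path of length three,
\emph{European J. Combin.} 25 (2004), 793--811.

\bibitem{Tardos}
G. Tardos,
Construction of locally plane graphs with many edges,
in \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013; arXiv:1110.6482.

\bibitem{Thomassen}
C. Thomassen,
Five-coloring maps on surfaces,
\emph{J. Combin. Theory Ser. B} 59 (1993), 89--105.

\bibitem{TomonDel}
I. Tomon,
Box-Delaunay graphs of large chromatic number,
arXiv:2609.01439 (2026).

\bibitem{TomonGeo}
I. Tomon,
Geometric triangle-free graphs of large chromatic number,
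arXiv:2610.03517 (2026).

\end{thebibliography}

\end{document}
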